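\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}
\title{The $h$-principle for surfaces attaining\\ equality in the DDVV inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Surfaces attaining equality in the inequality of De Smet, Dillen, Verstraelen and Vrancken obey the $h$-principle in codimension at least three. Every closed surface immersed in $\R^N$, $N\geq5$, is a $C^1$-limit of real analytic ones whose ellipses of curvature are nondegenerate circles. We find the weak homotopy type of the space of these immersions, and thus classify them up to deformation. The bound on $N$ is optimal. In higher dimensions, the total defect of the inequality can be made arbitrarily small on many closed manifolds, including all orientable ones of dimension three or four.
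\end{abstract}

Consider an isometric immersion $f\colon M^n\to\Q_c^N$ into a space form of curvature $c$, with mean curvature vector $H$ and normal curvature tensor $R^\perp$. The normalized scalar curvature $s$ of $M^n$ and the function $s^\perp=\|R^\perp\|/n(n-1)$ are subject to the DDVV inequality
$$
s\leq c+\|H\|^2-s^\perp. \eqno{(*)}
$$
It goes back to Wintgen \cite{wi} and Guadalupe--Rodr\'iguez \cite{gr} for surfaces, was conjectured in general in \cite{ddvv}, and was proved by Ge--Tang \cite{gt} and Lu \cite{lu}. The submanifolds for which it is everywhere an equality are called \emph{Wintgen ideal}. They form a conformally invariant class, and their classification is the basic problem raised by $(*)$.

For $n\geq3$, a Wintgen ideal submanifold without umbilical points is foliated by spheres of dimension $n-2$ and is determined by data on a surface. Dajczer and Tojeiro \cite{dt2} parametrized those of codimension two by means of minimal surfaces. Their description was recast in terms of holomorphic curves in \cite{lmwx}, and higher codimension was treated by Ma--Xie \cite{mx} and Dajczer--Vlachos \cite{dv2}.

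For $n=2$, equality means that the ellipse of curvature
$$
\{\alpha_f(X,X):X\in T_xM,\ \|X\|=1\},
$$
where $\alpha_f$ is the second fundamental form, is a circle or a point. As in \cite{dv1}, we call $f$ \emph{superconformal} if this ellipse is a circle of positive radius at every point. In $\R^4$ these surfaces again come from holomorphic data \cite{br,dt1}, and the only closed ones are spheres and projective planes \cite{as}. In higher codimension no general description has been available. The examples we are aware of, such as those in \cite{dv1}, are all derived from holomorphic curves or from minimal or Willmore surfaces.

We show that the picture changes completely from codimension three on. Let $M$ be a closed connected surface, orientable or not, with a real analytic structure. Let $\cS$ be the space of smooth superconformal immersions $M\to\R^N$ with the $C^2$ topology. We call its path components \emph{deformation classes}.

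\begin{theorem}\label{thm:dense}
If $N\geq5$, then any smooth immersion $f\colon M\to\R^N$ is the $C^1$-limit of a sequence of real analytic superconformal immersions. The sequence can be taken bounded in $C^2$ and contained in any given deformation class.
\end{theorem}

In particular, every closed surface has superconformal embeddings into $\R^5$, and these are $C^1$-dense among all embeddings. By conformal invariance, the approximation is also possible in spheres and hyperbolic spaces of dimension at least five. The convergence holds in $C^{1,\gamma}$ for all $\gamma<1$. It cannot hold in $C^2$ unless $f$ is already Wintgen ideal, and the theorem fails for $N=4$ by \cite{as}.

Theorem \ref{thm:dense} shows that these surfaces are as abundant as arbitrary immersions. The natural form of their classification is therefore the one that Smale and Hirsch gave for immersions, and our second result provides it. Let $S$ be the plane bundle of traceless symmetric endomorphisms of $TM$ for an auxiliary metric. The traceless part of $\alpha_f$ is a bundle map $B_f\colon S\to T_f^\perp M$, which is injective if $f$ is superconformal. We will see that $TM\oplus S$ is trivial. Once a trivialization is fixed, $df\oplus B_f$ becomes a map from $M$ into the Stiefel manifold $V_4(\R^N)$ of linearly independent $4$-frames.

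\begin{theorem}\label{thm:h}
If $N\geq5$, then $f\mapsto df\oplus B_f$ is a weak homotopy equivalence from $\cS$ to the space of all continuous maps $M\to V_4(\R^N)$.
\end{theorem}

\begin{corollary}\label{cor:classes}
The deformation classes of superconformal immersions of $M$ into $\R^N$ are in bijection with $H^1(M;\Z_2)$ if $N=5$, and with $H^2(M;\Z)$ if $N=6$. If $N\geq7$, there is exactly one class.
\end{corollary}

The proofs start from the corrugations of Nash and Kuiper \cite{na,ku}, applied to second derivatives as in Gromov's convex integration \cite{gro}. Iterating them in the usual way would only give surfaces of class $C^2$, and the main point is to obtain smooth ones. We stop after two rounds of corrugations and solve the remaining equation exactly. This equation is elliptic in two of the normal directions, which allows us to remove the high frequencies of the error. The low frequencies, which may be obstructed, are absorbed by varying the amplitudes of the corrugations. The use of parameters in an approximate solution to overcome the obstructions of an elliptic problem has precedents in Garsia's conformal embeddings \cite{ga} and in Taubes' construction of self-dual connections \cite{ta}.

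For $n\geq3$, the structure results quoted above rule out an analogue of Theorem \ref{thm:dense}. One can still ask whether being \emph{almost} Wintgen ideal restricts the topology. The conformally invariant measure of this, for a closed submanifold of Euclidean space, is the \emph{total defect}
$$
\cD(f)=\int_M(\|H\|^2-s-s^\perp)^{n/2}\,dM.
$$
Onti, Polymerakis and Vlachos \cite{opv} proved that, if $s^\perp$ is replaced by $as^\perp$ with $0\leq a<1$, the integral is at least a positive constant times $b_1+\cdots+b_{n-1}$. For $a=1$ they gave counterexamples when $n=3$, and algebraic evidence that the estimate should also fail when $n>3$. The next result shows that it fails in every dimension and for every one of these Betti numbers.

\begin{theorem}\label{thm:defect}
Let $M^n$, $n\geq3$, be a product of standard spheres and closed connected orientable manifolds of dimension at most four. Then $M^n$ admits immersions into $\R^{n^2+1}$ with arbitrarily small total defect.
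\end{theorem}

A single factor is allowed, so this covers all closed orientable manifolds of dimension three or four. We do not know whether the infimum of the total defect vanishes on every closed manifold.

\section{The proofs}

Until the proof of Theorem \ref{thm:defect}, $M$ is a closed connected surface and $N\geq5$. We fix a real analytic metric on $M$, with connection $\nabla$, to which all norms and adjoints refer. The inner product on $S$ is $\frac12\mathrm{tr}(\sigma\sigma')$. Let $E$ be the plane bundle of traceless symmetric endomorphisms of $S$. For an endomorphism $X$ of $S$, we write $[X]_0\in E$ for the traceless part of $\frac12(X+X^*)$. Linear maps carry the operator norm. If $\ell\in S$ and $w$ is a vector, then $w\otimes\ell$ is the map $\sigma\mapsto\<\ell,\sigma\>w$.

Given an injective linear map $J\colon T_xM\to\R^N$, set $A=(J^*J)^{-1/2}$ and let $P_J$ be the orthogonal projection onto $(\mathrm{im}\,J)^\perp$. For a symmetric bilinear form $q$ on $T_xM$, let $\ell_J(q)\in S_x$ be the traceless part of the endomorphism that represents $q(A\,\cdot,A\,\cdot)$. We extend $\ell_J$ to vector valued forms by $\ell_J(wq)=w\otimes\ell_J(q)$. For an immersion $f$ we have $\alpha_f=P_{df}\nabla^2f$, and we define
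\begin{equation}\label{eq:B}
B_f=P_{df}\,\ell_{df}(\nabla^2f),\qquad B_f^*B_f=\rho_f^2I+\Phi(f),
\end{equation}
with $\rho_f\geq0$ and $\Phi(f)\in\Gamma(E)$. If $\sigma=\mathrm{diag}(1,-1)$ in an orthonormal basis $X_1,X_2$, then $AX_1,AX_2$ are orthonormal for the metric induced by $f$, and $B_f\sigma=\alpha_f(AX_1,AX_1)-H$. Thus the ellipse of curvature is the image under $B_f$ of the unit circle of $S$, translated by $H$. Hence
$$
f\mbox{ is superconformal if and only if }\Phi(f)=0\mbox{ and }\rho_f>0.
$$

We have $\Phi(f)=\Psi(df,\nabla^2f)$ for a real analytic map $\Psi$. Denote by $\Phi'_F$ the linearization of $\Phi$ at an immersion $F$. If $\iota\colon S\to\R^N$ is a smooth bundle map and $\phi\in\Gamma(S)$, then
\begin{equation}\label{eq:lin}
\Phi'_F(\iota\phi)=2\big[B_F^*\,\iota\;\ell_{dF}(\nabla^2\phi)\big]_0+\mbox{terms of lower order in }\phi,
\end{equation}
where $\nabla^2\phi$ is symmetrized. Now $\ell_J(\omega^2)\neq0$ for every nonzero covector $\omega$, and $|2[\phi\otimes\ell]_0|=|\phi||\ell|$. Therefore (\ref{eq:lin}) is an elliptic operator from $S$ to $E$ whenever $B_F^*\iota$ is invertible. For the same reason,
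$$
D_f\phi=2\big[\ell_{df}(\nabla^2\phi)\big]_0
$$
is elliptic for every immersion $f$.

For $\kappa>1$, let $\cK$ be the compact set of linear maps $J\colon T_xM\to\R^N$, $x\in M$, whose singular values lie in $[1/\kappa,\kappa]$. We write $C_\kappa$ for constants that depend only on $\kappa$, besides $N$ and the fixed metric. Constants denoted by $C$ may depend on all the given data, but never on the frequency $\lambda$ introduced below. A \emph{family} is a collection of smooth objects on $M$ depending continuously, in the $C^\infty$ topology, on a parameter $y$ in an open Euclidean ball $Y$, possibly of dimension zero.

Theorems \ref{thm:dense} and \ref{thm:h} rest on the following two results.

\begin{lemma}\label{le:corr}
For every $\kappa$ there is an integer $m\geq1$ with the following property. Let $f$ be a smooth immersion with $df\in\cK$, let $\beta\colon S\to T_f^\perp M$ be a smooth injective bundle map, and let $t\in C^\infty(M)$ and $e\in\Gamma(E)$ with $|e|\leq1/2$. For every large real $\lambda$ there are a smooth map $u\colon M\to\R^N$ and a smooth bundle map $\beta'\colon S\to T_f^\perp M$, with $u=0$ and $\beta'=\beta$ if $t\equiv0$, such that:
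\begin{itemize}
\item[$(i)$] $\beta'^*\beta'=\beta^*\beta+t^2(I+e)$ and $|\beta'-\beta|\leq C_\kappa|t|$.
\item[$(ii)$] $\|u\|_{C^1}\leq C/\lambda$, \ $|\nabla^2u|\leq C_\kappa|t|+C/\lambda$, \ $\|u\|_{C^3}\leq C\lambda^m$, and
$$
|B_{f+u}-B_f-(\beta'-\beta)|\leq C/\lambda.
$$
\item[$(iii)$] If $\beta=B_f$ and $t>0$, there is a linear map $V\colon\Gamma(E)\to C^\infty(M,\R^N)$ such that
$$
\|Vg\|_{C^2}+\lambda^{-m}\|Vg\|_{C^3}+\lambda\|\Phi'_{f+u}Vg-g\|_{C^0}\leq C\|g\|_{C^3}.
$$
\end{itemize}
If $(f,\beta)$ varies in a family, then $u$, $\beta'$ and $V$ depend continuously on $(y,t,e,\lambda)$, and the estimates are locally uniform in $(y,t,e)$.
\end{lemma}

\begin{proposition}\label{pr:exact}
For every $\kappa$ there is $\e_0\in(0,1/4)$ with the following property. Let $f_y$ be a family of immersions with $df_y$ in the interior of $\cK$ such that
$$
\rho_{f_y}>0\quad\mbox{and}\quad|\Phi(f_y)|\leq\e(y)\rho_{f_y}^2,
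$$
where $\e\colon Y\to(0,\e_0]$ is continuous. For any continuous $\delta\colon Y\to(0,\infty)$ there is a continuous map $y\mapsto\hat f_y\in\cS$ such that:
\begin{itemize}
\item[$(i)$] $\|\hat f_y-f_y\|_{C^1}\leq\delta(y)$ and $|\nabla^2(\hat f_y-f_y)|\leq C_\kappa\sqrt{\e(y)}\,\rho_{f_y}$.
\item[$(ii)$] Every map $F$ in the segment from $f_y$ to $\hat f_y$ is an immersion with $B_F$ injective.
\item[$(iii)$] $\Phi'_{\hat f_y}\colon W^{3,p}\to W^{1,p}$ is onto for $p=4(m+1)$.
\end{itemize}
\end{proposition}

We postpone the proofs of these two statements and derive the main results from them first.
\medskip

\noindent{\it Proof of Theorem \ref{thm:h}:} Let $\cF$ be the space of pairs $(f,\beta)$, where $f$ is a $C^2$ immersion and $\beta\colon S\to T_f^\perp M$ is a continuous injective bundle map, with the $C^2\times C^0$ topology. We regard $\cS$ as a subspace of $\cF$ through $f\mapsto(f,B_f)$.

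By Hirsch's theorem \cite{hi}, $f\mapsto df$ is a weak homotopy equivalence from the space of immersions to that of injective bundle maps $TM\to\R^N$. The projection $(f,\beta)\mapsto f$ is the pull-back, under this map, of the fibration whose fiber over $J$ consists of the injective maps $S\to(\mathrm{im}\,J)^\perp$. Hence $(f,\beta)\mapsto df\oplus\beta$ is a weak homotopy equivalence from $\cF$ to the space of injective bundle maps $TM\oplus S\to\R^N$.

If $TM$ splits as $L_1\oplus L_2$, then $S\cong\R\oplus(L_1\otimes L_2)$. By the splitting principle, the total Stiefel--Whitney class of $S$ is $1+w_1(M)$. Since $w_2(M)=w_1(M)^2$, we get $w(TM\oplus S)=1$. A bundle of rank four over a surface with $w_1=w_2=0$ is trivial. It remains to prove that $\cS\subset\cF$ is a weak homotopy equivalence.

Let $y\mapsto(f_y,\beta_y)$ be a continuous map from the closed ball $\bar Y$ to $\cF$ that sends $\partial Y$ into $\cS$. We must deform it into $\cS$, keeping it fixed on $\partial Y$. Choose $\kappa$ such that all $df_y$ lie in the interior of $\cK$. Mollify $f_y$ and $\beta_y$ at a small scale that tends to zero as $y\to\partial Y$, and project $\beta_y$ onto the new normal bundle. After this first homotopy, $(f_y,\beta_y)$ is a family for $y\in Y$.

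Set $\eta=\e_0/8$. As $y\to\partial Y$, both $B_{f_y}-\beta_y$ and $[\beta_y^*\beta_y]_0$ tend to zero uniformly, while $\beta_y$ stays uniformly injective. Hence there is a continuous function $t\colon Y\to[0,\infty)$ with compact support such that
$$
|B_{f_y}-\beta_y|\leq\eta r_y\quad\mbox{and}\quad|[\beta_y^*\beta_y]_0|\leq\eta r_y^2,
\qquad\mbox{where }r_y^2=\tfrac12\mathrm{tr}(\beta_y^*\beta_y)+t(y)^2.
$$
Apply Lemma \ref{le:corr} with $e=0$ and the constant amplitude $\tau t(y)$, $0\leq\tau\leq1$. Since $t$ has compact support, one large $\lambda$ serves for all $y$ and $\tau$. We have $\beta'^*\beta'\geq\beta^*\beta$ and $du=O(1/\lambda)$. Therefore $(f_y+u,P_{d(f_y+u)}\beta')$ is a homotopy in $\cF$, which starts at $(f_y,\beta_y)$ and is stationary near $\partial Y$.

Write $F_y=f_y+u$ for $\tau=1$, and drop the index $y$ for a moment. For large $\lambda$, the differential $dF$ lies in the interior of $\cK$ and
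$$
|\beta'^*\beta'-r^2I|\leq\eta r^2,\qquad|B_F-\beta'|\leq2\eta r,\qquad|P_{dF}\beta'-\beta'|\leq2\eta r.
$$
So the segment from $P_{dF}\beta'$ to $B_F$ consists of injective maps, and it deforms our map into $y\mapsto(F_y,B_{F_y})$. Moreover, $|B_F^*B_F-r^2I|\leq6\eta r^2$. Since $\eta<1/32$, this gives $\rho_F>0$ and $|\Phi(F)|\leq\e_0\rho_F^2$.

Finally, $\Phi(F_y)\to0$ as $y\to\partial Y$. Thus Proposition \ref{pr:exact} applies to $F_y$ with functions $\e$ and $\delta$ that tend to zero at $\partial Y$. By part $(i)$, the resulting immersions satisfy $\hat F_y-F_y\to0$ in $C^2$ as $y\to\partial Y$. By part $(ii)$, the segments from $F_y$ to $\hat F_y$ complete the deformation.
\qed

\noindent{\it Proof of Corollary \ref{cor:classes}:} The manifold $V_4(\R^N)$ is homotopy equivalent to $SO(N)/SO(N-4)$. Its first two homotopy groups are $(\Z_2,0)$ for $N=5$, $(0,\Z)$ for $N=6$, and $(0,0)$ for $N\geq7$. The homotopy classes of maps from a surface are then given by obstruction theory.
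\qed

\noindent{\it Proof of Theorem \ref{thm:dense}:} Since $V_2(\R^N)$ is $2$-connected, the space of immersions of $M$ is path connected by Hirsch's theorem. As $(f,\beta)\mapsto f$ is a fibration, every path component of $\cF$ contains a pair $(f,\beta)$ with the given $f$, and we may take $\beta$ smooth.

Run the last two steps of the proof of Theorem \ref{thm:h} on this single pair, with $t$ fixed, $\e=\e_0$, $\lambda\to\infty$ and $\delta\to0$. We obtain smooth superconformal immersions in the component of $(f,\beta)$ that converge to $f$ in $C^1$. They are bounded in $C^2$ by Lemma \ref{le:corr}-$(ii)$ and Proposition \ref{pr:exact}-$(i)$. It suffices to approximate each of them, say $\hat f$, in $C^2$ by real analytic superconformal immersions. Indeed, these will be joined to $\hat f$ by segments in $\cF$, and hence will lie in its deformation class.

Choose an analytic bundle map $\iota$ so close to $B_{\hat f}$ that $B_{\hat f}^*\iota$ is invertible. By (\ref{eq:lin}), $\phi\mapsto\Phi'_{\hat f}(\iota\phi)$ is a Fredholm operator from $W^{3,p}$ to $W^{1,p}$. Analytic maps are dense, so by Proposition \ref{pr:exact}-$(iii)$ there are analytic maps $v_1,\ldots,v_l$ such that
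$$
(\phi,c)\mapsto\Phi'_{\hat f}\Big(\iota\phi+\sum c_iv_i\Big)
$$
is onto, with finite dimensional kernel. By the implicit function theorem, for every analytic $f'$ near $\hat f$ in $W^{3,p}$ the equation $\Phi(f'+\iota\phi+\sum c_iv_i)=0$ has a solution $(\phi,c)$ that tends to zero as $f'\to\hat f$. As an equation for $\phi$, this is an analytic elliptic system. Its solutions in $W^{3,p}\subset C^{2,1-2/p}$ are analytic \cite[Chapter 6]{mo}.
\qed

We turn to Lemma \ref{le:corr}. The first step is a decomposition of the kind used by Nash.

\begin{sublemma}\label{sub:dec}
There are closed discs $\Omega_1,\ldots,\Omega_m\subset M$, functions $\varphi_k\in C^\infty(M)$ with $d\varphi_k\neq0$ on $\Omega_k$, and smooth functions $a_k(J,e)$, defined near the set of pairs with $J\in\cK$, $e\in E_x$ and $|e|\leq1/2$, such that
$$
I+e=\sum_{k=1}^ma_k^2\,\ell_k\otimes\ell_k,\qquad\ell_k=\ell_J(d\varphi_k^2).
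$$
Moreover, $a_k$ vanishes when the base point $x$ is outside a compact subset of the interior of $\Omega_k$.
\end{sublemma}

\proof Cover $M$ by the interiors of finitely many closed coordinate discs, and take subordinate functions $\chi$ with $\sum\chi^2=1$. In each disc choose finitely many linear functions $\varphi_k$ of the coordinates, and extend them to $M$.

As $\omega$ runs over the covectors at $x$, the vector $\ell_J(\omega^2)$ runs over all of $S_x$. The convex cone generated by the maps $\ell\otimes\ell$, $\ell\in S_x$, is the positive semidefinite cone. Its interior contains the compact set $\{I+e:|e|\leq1/2\}$. Hence, if the directions of the $d\varphi_k$ are dense enough, every such $I+e$ lies in the interior of the cone generated by the $\ell_k\otimes\ell_k$, for all $J\in\cK$ based in the disc. These generators then span the symmetric endomorphisms, and $I+e=\sum c_k\ell_k\otimes\ell_k$ with all $c_k>0$. Such coefficients can be chosen smoothly near any pair $(J,e)$, and hence globally by a partition of unity. Set $a_k=\chi\sqrt{c_k}$, and list the data of all the discs together.
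\qed

\noindent{\it Proof of Lemma \ref{le:corr}:} The Bessel function
$$
J_0(\psi)=\frac1{2\pi}\int_0^{2\pi}e^{i\psi\sin\theta}\,d\theta
$$
is even, has a nondegenerate maximum $J_0(0)=1$, and has negative derivative on $(0,j_0]$, where $j_0$ is its first positive zero. So there is a smooth odd function $\psi\colon\R\to(-j_0,j_0)$ such that $J_0(\psi(z))=(1+z^2)^{-1/2}$. It is bounded by a constant times $\min\{|z|,1\}$.

Take $a_k$ and $\ell_k$ from Sublemma \ref{sub:dec} with $J=df$. Since $N\geq5$, the orthogonal complement of $\mathrm{im}\,\beta$ in $T_f^\perp M$ has positive rank. Choose a unit section $\nu_k^0$ of it over the disc $\Omega_k$. This can be done continuously in families because $Y$ is contractible.

For now, regard $t\in\R$, $e\in E_x$ and $\theta_1,\ldots,\theta_m\in\R/2\pi\Z$ as independent variables. We construct injective maps $\beta_0=\beta,\beta_1,\ldots,\beta_m$ from $S_x$ to the normal space of $f$ at $x$, together with rotations $O_k$ of that space satisfying $\mathrm{im}\,\beta_k=O_k(\mathrm{im}\,\beta_{k-1})$. Both $\beta_k$ and $O_k$ will be smooth in $(x,t,e,\theta_1,\ldots,\theta_k)$.

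Suppose that this has been done up to $k-1$. Over $\Omega_k$ define
$$
\zeta=\beta_{k-1}(\beta_{k-1}^*\beta_{k-1})^{-1}\ell_k,\qquad r=1/|\zeta|,\qquad\xi=r\zeta,\qquad\nu=O_{k-1}\cdots O_1\nu_k^0.
$$
The normal vectors $\xi$ and $\nu$ are orthonormal, with $\beta_{k-1}^*\xi=r\ell_k$ and $\beta_{k-1}^*\nu=0$. Put $a=ta_k$, and let $O_k$ be the rotation of the plane of $\xi$ and $\nu$ by the angle $\psi(a/r)\sin\theta_k$. Set
$$
\gamma_k=\sqrt{r^2+a^2}\;O_k\xi-r\xi,\qquad\beta_k=\beta_{k-1}+\gamma_k\otimes\ell_k.
$$
Outside $\Omega_k$ we put $\gamma_k=0$ and $O_k=I$. Then
$$
\beta_k^*\beta_k-\beta_{k-1}^*\beta_{k-1}=(|\gamma_k+r\xi|^2-r^2)\,\ell_k\otimes\ell_k=t^2a_k^2\,\ell_k\otimes\ell_k.
$$
On $\ell_k^\perp$, the maps $\beta_k$ and $\beta_{k-1}$ agree and take values orthogonal to $\xi$ and $\nu$. The vector that $\beta_{k-1}$ sends to $r\xi$ has inner product $1$ with $\ell_k$, so $\beta_k$ sends it to $\sqrt{r^2+a^2}\,O_k\xi$. Thus $\mathrm{im}\,\beta_k=O_k(\mathrm{im}\,\beta_{k-1})$, and the induction proceeds. Furthermore,
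$$
|\gamma_k|^2\leq a^2+r\sqrt{r^2+a^2}\;\psi(a/r)^2\leq C_\kappa t^2.
$$

By the choice of $\psi$, the mean of $\gamma_k$ in $\theta_k$ is zero. Let $U_k(x,t,e,\theta_1,\ldots,\theta_k)$ be the periodic solution of $\partial^2U_k/\partial\theta_k^2=\gamma_k$ with zero mean in $\theta_k$. Now substitute
\begin{equation}\label{eq:subst}
t=t(x),\qquad e=e(x),\qquad\theta_k=\lambda^k\varphi_k(x),
\end{equation}
and define $\beta'=\beta_m$ and $u=\sum_{k=1}^m\lambda^{-2k}U_k$. Part $(i)$ follows from Sublemma \ref{sub:dec}.

Below, $\Xi_j$ denotes a smooth function of $x$, the angles, the $2$-jets of $t$ and $e$ at $x$, and $1/\lambda$ in a closed interval containing $0$, evaluated by means of (\ref{eq:subst}). Since $U_k$ does not involve $\theta_j$ for $j>k$, the chain rule gives $\|u\|_{C^3}\leq C\lambda^m$ and
\begin{equation}\label{eq:du}
du=\lambda^{-1}\Xi_1,\qquad\nabla^2u=\sum_k\gamma_k\,d\varphi_k^2+\lambda^{-1}\Xi_2.
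\end{equation}
The $\gamma_k$ are normal to $f$, so (\ref{eq:B}) yields
$$
B_{f+u}=B_f+\sum_k\gamma_k\otimes\ell_k+\lambda^{-1}\Xi_3=B_f+(\beta'-\beta)+\lambda^{-1}\Xi_3.
$$
This proves $(ii)$. If $\beta=B_f$, we conclude from $(i)$ that
\begin{equation}\label{eq:Phiu}
\Phi(f+u)=\Phi(f)+t^2e+\lambda^{-1}\Xi_4.
\end{equation}
For $t>0$, replace $e$ by $e+\tau g/t^2$, and let $Vg$ be the derivative of $u$ at $\tau=0$. The angles in (\ref{eq:subst}) do not depend on $\tau$, so this differentiation produces no powers of $\lambda$. Thus $\|Vg\|_{C^2}+\lambda^{-m}\|Vg\|_{C^3}\leq C\|g\|_{C^3}$, as for $u$. Differentiating (\ref{eq:Phiu}) gives the rest of $(iii)$. The assertion on families is clear from the formulas.
\qed

For Proposition \ref{pr:exact} we need to invert $D_f$ on high frequencies with a bound that does not depend on the higher derivatives of $f$. We write $\|\cdot\|_p$ and $\|\cdot\|_{j,p}$ for the norms of $L^p$ and $W^{j,p}$, where $p=4(m+1)$. Note that $p$ depends only on $\kappa$.

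\begin{sublemma}\label{sub:par}
Let $f$ be a smooth immersion with $df\in\cK$, and let $\eta>0$. There are continuous linear maps $R\colon L^p(E)\to W^{2,p}(S)$ and $\Pi\colon L^p(E)\to C^\infty(E)$ such that $D_fR+\Pi=I$ and
$$
\|Rh\|_{1,p}\leq\eta\|h\|_p,\qquad\|\nabla^2Rh\|_p\leq C_\kappa\|h\|_p,\qquad\|\nabla^3Rh\|_p\leq C_\kappa\|\nabla h\|_p+C\|h\|_p.
$$
\end{sublemma}

\proof We use the standard elliptic estimates
\begin{equation}\label{eq:apriori}
\|\nabla^{2+j}\phi\|_p\leq C_\kappa\|\nabla^jD_f\phi\|_p+C\|\phi\|_{1+j,p},\qquad j=0,1.
\end{equation}
The first constant depends only on $\kappa$ for the following reason. The operators obtained by freezing the coefficients of $D_f$ range over a compact set of elliptic operators determined by $\cK$. One localizes by functions $\chi_i$ with $\sum\chi_i^p=1$ and supports so small that the coefficients are nearly constant on each of them, and the derivatives of the $\chi_i$ only enter the last term.

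Let $Q$ be a pseudodifferential parametrix of $D_f$, so that $D_fQ=I-K$ with $K$ smoothing and $Q\colon W^{j,p}\to W^{j+2,p}$ bounded. Let $H_\tau=e^{-\tau\nabla^*\nabla}$ be the heat operator of $E$. It is symmetric, and on each $L^q$, $1<q<\infty$, it is a contraction that tends strongly to $I$ as $\tau\to0$. Set
$$
R=Q(I-H_\tau),\qquad\Pi=H_\tau+K(I-H_\tau).
$$
Then $D_fR+\Pi=I$ and $\Pi$ is smoothing. The operators $Q\colon L^p\to W^{1,p}$ and $K\colon L^p\to L^p$ are compact. Passing to adjoints, we see that their compositions with $I-H_\tau$ tend to zero in norm. For small $\tau$ we therefore have $\|D_fRh\|_p\leq3\|h\|_p$, and the norm of $R\colon L^p\to W^{1,p}$ is as small as we wish. The first two inequalities follow, using (\ref{eq:apriori}) with $j=0$. The third follows from (\ref{eq:apriori}) with $j=1$, since $\|\nabla D_fRh\|_p\leq\|\nabla h\|_p+C\|h\|_p$.
\qed

\noindent{\it Proof of Proposition \ref{pr:exact}:} We first treat a single immersion $f$, and write $\rho=\rho_f$. Apply Lemma \ref{le:corr} with
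$$
\beta=B_f,\qquad t=\sqrt{2\e}\,\rho,\qquad e=-\Phi(f)/t^2,
$$
and put $F=f+u$. Then $\beta'^*\beta'=(1+2\e)\rho^2I$. Since $\sqrt\e\rho$ has a positive minimum, for large $\lambda$ we have
\begin{equation}\label{eq:F}
\begin{array}{c}
|\Phi(F)|+\|F-f\|_{C^1}\leq C/\lambda,\qquad\|F\|_{C^3}\leq C\lambda^m,\\[1ex]
|\nabla^2(F-f)|+|B_F-B_f|\leq C_\kappa\sqrt\e\,\rho.
\end{array}
\end{equation}
For any tensor field $h$, set
$$
\tn{h}=\|h\|_p+\lambda^{-m-1}\|\nabla h\|_p.
$$
The interpolation inequality $\|h\|_{C^0}\leq C\|h\|_p^{1-2/p}\|h\|_{1,p}^{2/p}$ and the choice of $p$ give
\begin{equation}\label{eq:sob}
\|h\|_{C^0}\leq C\lambda^{1/2}\tn{h},
\end{equation}
whereas (\ref{eq:F}) gives $\tn{\Phi(F)}\leq C/\lambda$.

We construct an approximate right inverse of $\Phi'_F$. Let $\iota=B_f/\rho^2$. By the hypothesis and (\ref{eq:F}), $|B_F^*\iota-I|\leq C_\kappa\sqrt\e$. Hence (\ref{eq:lin}) shows that, for large $\lambda$,
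\begin{equation}\label{eq:b}
\Phi'_F(\iota\phi)-D_f\phi=b_2\nabla^2\phi+b_1\nabla\phi+b_0\phi,
\end{equation}
where
$$
|b_2|\leq C_\kappa\sqrt\e,\qquad|b_1|+|b_0|\leq C_*,\qquad|\nabla b_i|\leq C\lambda^m.
$$
The constant $C_*$ is independent of $\lambda$, because the $b_i$ are smooth functions of $(dF,\nabla^2F)$, which stays in a compact set, and of fixed data.

We now fix $\e_0$, in terms of $\kappa$ alone, so that the above bound for $|b_2|$ times the constant $C_\kappa$ of Sublemma \ref{sub:par} is at most $1/8$. Next we take $R$ and $\Pi$ from that sublemma, with $\eta$ so small that $\|b_1\nabla Rh+b_0Rh\|_p\leq\frac18\|h\|_p$. These choices do not depend on $\lambda$. Define
$$
Th=\iota Rh+V\Pi h,\qquad h\in W^{1,p}(E).
$$
Since $\|\Pi h\|_{C^3}\leq C\|h\|_p$, Lemma \ref{le:corr}-$(iii)$ and Sublemma \ref{sub:par} yield
\begin{equation}\label{eq:T}
\tn{Th}+\tn{dTh}+\tn{\nabla^2Th}\leq C\tn{h}.
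\end{equation}
From $D_fR+\Pi=I$ we obtain
$$
\Phi'_FTh-h=\big(\Phi'_F(\iota Rh)-D_fRh\big)+\big(\Phi'_FV\Pi h-\Pi h\big).
$$
By (\ref{eq:b}), the first summand has $L^p$ norm at most $\frac14\|h\|_p$, and its derivative has $L^p$ norm at most $\frac18\|\nabla h\|_p+C\lambda^m\|h\|_p$. By Lemma \ref{le:corr}-$(iii)$, the second summand is bounded by $C\lambda^{-1}\|h\|_p$ and its derivative by $C\lambda^m\|h\|_p$. Therefore, for large $\lambda$,
\begin{equation}\label{eq:inv}
\tn{\Phi'_FTh-h}\leq\Big(\frac14+\frac C\lambda\Big)\tn{h}\leq\frac12\tn{h}.
\end{equation}

To solve $\Phi(F+Th)=0$, consider the map
$$
\Theta(h)=h-\Phi(F+Th)
$$
on the ball $\tn{h}\leq\lambda^{-3/4}$. By (\ref{eq:sob}) and (\ref{eq:T}) we have $\|Th\|_{C^2}\leq C\lambda^{-1/4}$ there, so $\Theta$ is well defined and of class $C^1$. Write $jv=(dv,\nabla^2v)$. The coefficients of $\Phi'_{F+Th}-\Phi'_F$ form the tensor $G=\Psi'(jF+jTh)-\Psi'(jF)$. Using (\ref{eq:F}), we have pointwise
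$$
|G|\leq C|jTh|,\qquad|\nabla G|\leq C\big(\lambda^m|jTh|+|\nabla jTh|\big).
$$
Thus $\|G\|_{C^0}\leq C\lambda^{-1/4}$ and $\tn{G}\leq C\lambda^{-3/4}$. For any $\dot h\in W^{1,p}(E)$ it follows that
$$
\tn{G\cdot jT\dot h}\leq\|G\|_{C^0}\tn{jT\dot h}+\tn{G}\,\|jT\dot h\|_{C^0}\leq C\lambda^{-1/4}\tn{\dot h}.
$$
Together with (\ref{eq:inv}), this shows that the derivative of $\Theta$ has norm at most $3/4$ on the ball if $\lambda$ is large. Since $\tn{\Theta(0)}\leq C/\lambda$, the map $\Theta$ is a contraction of the ball into itself, and its fixed point satisfies $\tn{h}\leq C/\lambda$. Then $\hat f=F+Th$ satisfies
$$
\Phi(\hat f)=0\qquad\mbox{and}\qquad\|\hat f-F\|_{C^2}\leq C\lambda^{-1/2}.
$$

Part $(i)$ now follows from (\ref{eq:F}) for large $\lambda$. Along the segment from $f$ to $\hat f$, the map $B$ stays within $C_\kappa\sqrt\e\rho$ of $B_f$, whose least singular value is at least $\sqrt{1-\e}\,\rho$. After decreasing $\e_0$ in terms of $\kappa$, we obtain $(ii)$, and also that $B_{\hat f}^*\iota$ is invertible. Part $(iii)$ holds because $\Phi'_{\hat f}T=I-\Theta'(h)$ is invertible.

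To see that $\hat f$ is smooth, write $\hat f=F_1+\iota\phi$, where $F_1=F+V\Pi h$ is smooth and $\phi=Rh\in W^{3,p}\subset C^{2,1-2/p}$. The system $\Phi(F_1+\iota\phi)=0$ is elliptic at $\phi$ by (\ref{eq:lin}). Hence $\phi$ is smooth \cite[Chapter 6]{mo}, and $\hat f\in\cS$.

Finally, consider a family $f_y$. The operators $R$ and $\Pi$ chosen for $f_{y_0}$, with $\eta$ slightly decreased, also serve for all $y$ near $y_0$. Indeed, replacing $D_{f_y}$ by $D_{f_{y_0}}$ in (\ref{eq:b}) changes $b_2$ by an arbitrarily small amount in $C^1$, and there is room for this in (\ref{eq:inv}). So the operators $\iota_yR+V_y\Pi$ satisfy (\ref{eq:T}) and have the bound $1/2$ in (\ref{eq:inv}) near $y_0$, for all $\lambda$ above a fixed threshold. Both estimates are preserved by convex combinations. A locally finite partition of unity on $Y$ therefore produces operators $T_y=\iota_yR_y+V_y\Pi_y$, continuous in $y$, for which the argument above works whenever $\lambda$ exceeds a locally bounded function of $y$. Choose $\lambda=\lambda(y)$ continuous and above that function. The fixed point lies in the interior of the ball and depends continuously on $y$. Hence $\hat f_y$ is continuous in $W^{3,p}\subset C^2$.
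\qed

We now prove Theorem \ref{thm:defect}. Let $L^n$ be a closed connected manifold and $\Gamma\subset L$ a closed smooth submanifold of codimension two. A \emph{branched covering} $\pi\colon M\to L$ is the completion along $\Gamma$ of a finite covering of $L\setminus\Gamma$. Given a metric on $L$, the smooth structure of $M$ is determined as follows. A neighborhood of each component $Z$ of $\pi^{-1}(\Gamma)$ is a disc bundle in a Euclidean plane bundle over $Z$, on which
$$
\pi(x,w)=\exp_{\pi(x)}(w^k)
$$
for some $k\geq1$. Here the fibers and the normal planes of $\Gamma$ are identified with $\C$ by suitable local orthonormal frames. By uniqueness of tubular neighborhoods, the diffeomorphism type of $M$ does not depend on the metric.

\begin{proposition}\label{pr:branch}
Let $\pi\colon M^n\to L^n$ be a branched covering of degree $d$, and let $f\colon L^n\to\R^q$ be an immersion. Then there are immersions $F_\e\colon M^n\to\R^{q+n}$ such that $\cD(F_\e)\to d\,\cD(f)$ as $\e\to0$.
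\end{proposition}

\proof If $B_a$ are the traceless parts of the shape operators of a second fundamental form $\alpha$ in an orthonormal normal frame, the Gauss and Ricci equations give
$$
\Delta(\alpha):=\|H\|^2-s-s^\perp=\frac1{n(n-1)}\bigg(\sum_a\|B_a\|^2-\Big(\sum_{a,b}\|[B_a,B_b]\|^2\Big)^{1/2}\bigg).
$$
Here $\|\cdot\|$ is the Frobenius norm. Let $W$ be the closed cone of all forms that represent, in some orthonormal frames, the second fundamental form of the product of $\R^{n-2}$ with a holomorphic curve in $\C^2$. For these, $\Delta=0$ and the sum of commutators vanishes only when $\alpha=0$. By $(*)$, the function $\Delta$ is nonnegative. It is homogeneous of degree two and smooth near $W\setminus\{0\}$, where it attains its minimum. Taylor's formula and compactness on the unit sphere give
\begin{equation}\label{eq:dist}
\Delta(\alpha)\leq C\,\mathrm{dist}(\alpha,W)^2.
\end{equation}

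Use on $L$ the metric induced by $f$. Since $\dim Z=n-2$ and $V_2(\R^n)$ is $(n-3)$-connected, the plane bundle over each $Z$ admits a smooth fiberwise linear isometry $i$ into $\R^n$. Let $\chi$ be a cutoff function supported in the disc bundles and equal to $1$ near $\pi^{-1}(\Gamma)$. For $0<\e\leq1$,
$$
F_\e=\big(f\circ\pi,\ \e\chi\,i(w)\big)
$$
is an immersion. Away from $\pi^{-1}(\Gamma)$ it converges to $(f\circ\pi,0)$ smoothly on compact sets. The induced volume forms are uniformly bounded. By dominated convergence and (\ref{eq:dist}), it suffices to show that $\mathrm{dist}(\alpha_{F_\e},W)$ is bounded near $Z$, independently of $\e$.

In local coordinates $(x,w)$ near a point of $Z$ we have
$$
F_\e(x,w)=g(x)+I_x\,c(w)+Q(x,w^k),\qquad c(w)=(w^k,\e w).
$$
Here $g$ is the restriction of $(f\circ\pi,0)$ to $Z$, the map $I_x$ is a real linear isometry of $\C^2$ into the orthogonal complement of $g_*T_xZ$, and $Q$ is smooth and vanishes to second order in its second variable. None of $g$, $I$ and $Q$ depends on $\e$. For $w\neq0$, the function $\mu=|c'(w)|=(k^2|w|^{2k-2}+\e^2)^{1/2}$ satisfies
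$$
|w|^{k-1}\leq\mu,\qquad|c|\leq|w|\mu,\qquad|c''|\leq(k-1)\mu/|w|.
$$
We compare $F_\e$ at $(x,w)$ with the model $F^0(x',w')=g_*(x)x'+I_x\,c(w')$ at $(0,w)$, whose second fundamental form lies in $W$. Evaluate all derivatives on the basis formed by the $\partial/\partial x_a$ and the $\mu^{-1}\partial/\partial w_i$. In this basis, the differential of $F^0$ is bounded and uniformly injective. The three inequalities above give, uniformly in $\e$,
$$
dF_\e-dF^0=O(|w|\mu),\qquad d^2F_\e-d^2F^0=O(1),\qquad d^2F^0=O\big(1/(|w|\mu)\big).
$$
In suitable orthonormal frames, the second fundamental form is linear in the second derivatives, with coefficients that are locally Lipschitz functions of the first derivatives. Thus, for small $|w|$, the second fundamental forms of $F_\e$ and $F^0$ differ by
$$
O(1)+O(|w|\mu)\,O\big(1/(|w|\mu)\big)=O(1),
$$
as required.
\qed

\noindent{\it Proof of Theorem \ref{thm:defect}:} Every closed connected orientable manifold of dimension two, three or four is a branched covering of the sphere in the above sense. This is classical for surfaces, and is due to Hilden \cite{hil} and Montesinos \cite{mon} in dimension three and to Iori and Piergallini \cite{ip} in dimension four. The last result is stated for locally flat PL branching surfaces, and in these dimensions the PL and smooth statements are equivalent.

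Moreover, $\Sf^a\times\Sf^b$ is a double covering of $\Sf^{a+b}$ branched along $\Sf^{a-1}\times\Sf^{b-1}$. In fact, its quotient by the simultaneous reflection in the two equators is the double of a product of two discs with the corner straightened, and this is the standard sphere. Finally, the product of a branched covering with the identity of a closed manifold is again a branched covering.

Thus we can first replace each factor of $M^n$ by a sphere and then merge the spheres, two at a time. This joins $M^n$ to $\Sf^n$ by a tower of branched coverings. The tower has at most $n-1$ steps, because the factors that are not spheres have dimension at least two. The round sphere in $\R^{n+1}$ has zero total defect. Applying Proposition \ref{pr:branch} at each step, we obtain immersions of $M^n$ with arbitrarily small total defect into a Euclidean space of dimension at most $n+1+n(n-1)=n^2+1$.
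\qed

\begin{thebibliography}{99}

\bibitem{as} A. Asperti, {\em Immersions of surfaces into 4-dimensional spaces with nonzero normal curvature.} Ann. Mat. Pura Appl. {\bf 125} (1980), 313--328.

\bibitem{br} R. Bryant, {\em Conformal and minimal immersions of compact surfaces into the 4-sphere.} J. Differential Geom. {\bf 17} (1982), 455--473.

\bibitem{dt1} M. Dajczer and R. Tojeiro, {\em All superconformal surfaces in $\R^4$ in terms of minimal surfaces.} Math. Z. {\bf 261} (2009), 869--890.

\bibitem{dt2} M. Dajczer and R. Tojeiro, {\em Submanifolds of codimension two attaining equality in an extrinsic inequality.} arXiv:0802.0805.

\bibitem{dv1} M. Dajczer and Th. Vlachos, {\em A class of superconformal surfaces.} arXiv:1403.1606.

\bibitem{dv2} M. Dajczer and Th. Vlachos, {\em Local Wintgen ideal submanifolds.} arXiv:2505.00314.

\bibitem{ddvv} P. J. De Smet, F. Dillen, L. Verstraelen and L. Vrancken, {\em A pointwise inequality in submanifold theory.} Arch. Math. (Brno) {\bf 35} (1999), 115--128.

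\bibitem{ga} A. Garsia, {\em An imbedding of closed Riemann surfaces in Euclidean space.} Comment. Math. Helv. {\bf 35} (1961), 93--110.

\bibitem{gt} J. Ge and Z. Tang, {\em A proof of the DDVV conjecture and its equality case.} Pacific J. Math. {\bf 237} (2008), 87--95.

\bibitem{gro} M. Gromov, Partial differential relations. Springer, 1986.

\bibitem{gr} I. Guadalupe and L. Rodr\'iguez, {\em Normal curvature of surfaces in space forms.} Pacific J. Math. {\bf 106} (1983), 95--103.

\bibitem{hil} H. Hilden, {\em Every closed orientable 3-manifold is a 3-fold branched covering space of $S^3$.} Bull. Amer. Math. Soc. {\bf 80} (1974), 1243--1244.

\bibitem{hi} M. Hirsch, {\em Immersions of manifolds.} Trans. Amer. Math. Soc. {\bf 93} (1959), 242--276.

\bibitem{ip} M. Iori and R. Piergallini, {\em 4-manifolds as covers of the 4-sphere branched over non-singular surfaces.} Geom. Topol. {\bf 6} (2002), 393--401.

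\bibitem{ku} N. Kuiper, {\em On $C^1$-isometric imbeddings I, II.} Indag. Math. {\bf 17} (1955), 545--556, 683--689.

\bibitem{lmwx} T. Li, X. Ma, C. Wang and Z. Xie, {\em Wintgen ideal submanifolds of codimension two, complex curves, and M\"obius geometry.} arXiv:1402.3400.

\bibitem{lu} Z. Lu, {\em Normal scalar curvature conjecture and its applications.} J. Funct. Anal. {\bf 261} (2011), 1284--1308.

\bibitem{mx} X. Ma and Z. Xie, {\em The M\"obius geometry of Wintgen ideal submanifolds.} arXiv:1404.1440.

\bibitem{mon} J. M. Montesinos, {\em A representation of closed orientable 3-manifolds as 3-fold branched coverings of $S^3$.} Bull. Amer. Math. Soc. {\bf 80} (1974), 845--846.

\bibitem{mo} C. B. Morrey, Multiple integrals in the calculus of variations. Springer, 1966.

\bibitem{na} J. Nash, {\em $C^1$ isometric imbeddings.} Ann. of Math. {\bf 60} (1954), 383--396.

\bibitem{opv} C.-R. Onti, K. Polymerakis and Th. Vlachos, {\em Partial scalar curvatures and topological obstructions for submanifolds.} arXiv:2406.11692.

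\bibitem{ta} C. Taubes, {\em Self-dual connections on 4-manifolds with indefinite intersection matrix.} J. Differential Geom. {\bf 19} (1984), 517--560.

\bibitem{wi} P. Wintgen, {\em Sur l'in\'egalit\'e de Chen--Willmore.} C. R. Acad. Sci. Paris S\'er. A {\bf 288} (1979), 993--995.

\end{thebibliography}
\end{document}
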